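\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{{\bf A direct construction of intertwining operator superalgebras
and tensor categories for the $N=1$ minimal models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
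\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Milas on intertwining
operators for the $N=1$ minimal models and their extensions. Convergence,
associativity and the braided tensor category are all obtained from one
first-order ordinary differential equation, without the general tensor
product theory.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The chiral fields of a two-dimensional superconformal field theory are the
intertwining operators of a vertex operator superalgebra. To construct such
a theory in genus zero, one must show that these operators can be multiplied
and that their products have an operator product expansion. The structures
which record this are the intertwining operator algebras of Huang \cite{H3}
and the vertex tensor categories of Huang and Lepowsky \cite{HL1}.

Huang and Milas \cite{HM} obtained these structures for the $N=1$ minimal
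models and for superalgebras containing a tensor product of them. They
derived differential equations from singular vectors, deduced the
convergence and extension property, and took associativity from the tensor
product theory of \cite{HL2}, \cite{H1} and \cite{H2}. Huang \cite{H4} later
derived differential equations from $C_1$-cofiniteness alone. The most
economical proof known to us combines his equations with the logarithmic
tensor product theory \cite{HLZ}; see \cite{CMOY} for superalgebras and
\cite{H5} for the most general statement. All these proofs reach
associativity by describing the duals of tensor products through
compatibility and local grading restriction conditions, and this is by far
their longest part.

Here we prove associativity first, in three steps. If two points of a
correlation function differ by $x$, we multiply the function by $x$ raised
to the sum of the weights at these two points. We show that finitely many
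of the normalized functions generate all of them, with coefficients regular
at $x=0$. This one statement gives an equation
$x\,\partial_x\bF=B\bF$, a uniform lower bound for the exponents, and the
finiteness of the fusion rules. Next, one inequality derived from this
equation gives the convergence of any number of intertwining operators,
bracketed in any way. Finally, we expand a correlation function in $x$ and
show, by cancelling a polynomial, that its coefficients span a module. This
is the intermediate module required for associativity. The extension
property and the tensor category are then consequences. We need no
compatibility conditions, no contragredient vertex operators and no theory
of regular singular points in several variables.

Several of the ingredients have precedents. Reducing correlation functions
by cofiniteness is the method of Nahm \cite{N} and Huang \cite{H4}, and
Proposition \ref{reduction} refines the filtration by total weight in
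\cite{H4}, the work closest to ours. Differential equations with simple poles
are used to prove the convergence of sewing in \cite{NT} and \cite{G}, and
Moriwaki \cite{Mo} proved convergence for arbitrary bracketings. Finding the
intermediate module among the coefficients of an expansion goes back to
\cite{H1}. Our action on these coefficients is that of Li's Hom functor
\cite{Li}, which was applied to associativity, under convergence
assumptions, in \cite{DLM}. Theorem \ref{factor} is a factorization theorem
of the kind proved for $C_2$-cofinite algebras in \cite{NT} and \cite{GZ}.
The verification of the pentagon and the hexagons follows \cite{HLZ}. What
we contribute is the short route through these ideas.

Besides elementary facts on vertex operators (\cite{FHL}, \cite{LL}), we
quote the representation theory of the minimal models (Theorem
\ref{minimal}) and the classical form of the solutions of
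$x\,\partial_x\bF=B\bF$. The very last statement, Theorem \ref{operad},
passes from standard to arbitrary local coordinates. For this passage we
quote the same general theorem as \cite{HM} and claim no simplification.
Nothing else depends on it.

Section 1 contains three formal lemmas on Ward identities, and Section 2 the
two properties of the minimal models that we use. The three steps above are
carried out in Section 3. The main theorems are stated and proved in
Section 4.

\section{Intertwining operators and Ward identities}

Let $V$ be a vertex operator superalgebra, with
$Y(u,x)=\sum_m u_mx^{-m-1}$. All modules are $\Z_2$-graded, $|w|$ is the
parity of $w$, and the usual sign rule is in force. Intertwining operators
and module maps are even. This loses nothing, since an odd one is an even
one followed by a reversal of parity.

A {\it weak module} need only satisfy the truncation condition, the vacuum
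property and the Jacobi identity. It is a {\it lower-truncated generalized
module} if it is the direct sum of the generalized eigenspaces $W_{[h]}$ of
$L(0)$, and $W_{[h-k/2]}=0$ for each $h$ and all large integers $k$. It is a
{\it module} if, moreover, $L(0)$ is semisimple with finite-dimensional
eigenspaces. We write $W'$ for the graded dual of a module, and $u_m^*$ for
the transpose of $u_m$. Thus $u_m$ raises weights by $\wt u-m-1$, and $u_m^*$
lowers them by the same amount.

The Jacobi identity for an intertwining operator $\Y$ of type
$\binom{M}{W_1W_2}$ says that, for $l,m\in\Z$,
\begin{multline}\label{jacobi}
\sum_{k\ge0}\binom lk(-x)^k u_{l+m-k}\Y(w_1,x)w_2
=\sum_{k\ge0}\binom mk x^{m-k}\Y(u_{l+k}w_1,x)w_2\\
+(-1)^{|u||w_1|}\sum_{k\ge0}\binom lk(-x)^{l-k}\Y(w_1,x)u_{m+k}w_2 .
\end{multline}
By the case $l=0$, the span of the coefficients of all $\Y(w_1,x)w_2$ is
stable under the $u_m$. We call $\Y$ {\it surjective} if this span is $M$.
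For $u=\omega$, $l=0$, $m=1$ we get
\begin{equation}\label{L0}
(L(0)-\wt w_1-\wt w_2)\Y(w_1,x)w_2=x\Y(L(-1)w_1,x)w_2 .
\end{equation}

Let $W_0,\dots,W_n$ be modules, $z_1,\dots,z_{n-1}$ variables, $z_n=0$, and
let $\cO$ be the algebra generated by all $z_i$ and $(z_i-z_j)^{-1}$,
$i\ne j$. For $u\in V$ and $f(t)=\prod_{i=1}^n(t-z_i)^{m_i}$, $m_i\in\Z$, put
$$u[f]_0=\res_t f(t)Y(u,t)^*,\qquad
u[f]_i=\res_y f(z_i+y)Y(u,y)\quad(1\le i\le n),$$
where $f$ is expanded in descending powers of $t$ and in ascending powers of
$y$. The operator $u[f]_i$ acts on the $i$-th factor of
$w=w_0\otimes\cdots\otimes w_n\in W_0'\otimes W_1\otimes\cdots\otimes W_n$,
with the sign $(-1)^{|u|(|w_1|+\cdots+|w_{i-1}|)}$. The result is a finite
sum with coefficients in $\cO$.

\begin{defn}
{\rm An even linear map $F$ from $W_0'\otimes W_1\otimes\cdots\otimes W_n$
to an $\cO$-module satisfies the {\it Ward identities} if
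\begin{equation}\label{ward}
F(u[f]_0w)=\sum_{i=1}^nF(u[f]_iw)
\end{equation}
for all $u$, $f$ and $w$. It is a {\it block} if, in addition, its values
are holomorphic functions on a connected open set on which $z_1,\dots,z_n$
are distinct, and $\partial_{z_i}F(w)=F(L(-1)_iw)$ for $1\le i<n$.}
\end{defn}

The Ward identities are preserved when $W_1,\dots,W_n$ are permuted, with
signs, together with their points. By Taylor's formula, a block is
determined by its values at one point.

\begin{lemma}\label{two}
Fix $z\ne0$ and a value of $\log z$. Evaluation at $z$ is a bijection from
the intertwining operators of type $\binom{W_0}{W_1W_2}$ to the $\C$-valued
solutions $I$ of the Ward identities at the points $(z,0)$, that is, to the
$P(z)$-intertwining maps.
\end{lemma}
\pf
For $n=2$, (\ref{ward}) is (\ref{jacobi}) at $x=z$. The inverse map is given
on homogeneous vectors by
$\langle w_0,\Y(w_1,x)w_2\rangle=I(w)(x/z)^{\wt w_0-\wt w_1-\wt w_2}$.
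Indeed, all terms of a matrix coefficient of (\ref{jacobi}) then have the
same degree in $x$, so (\ref{jacobi}) holds identically, and (\ref{L0})
becomes the $L(-1)$-derivative property.
\epfv

\begin{lemma}\label{insert}
Let $b=a+1$, let $\Y$ be an intertwining operator of type
$\binom{M}{W_aW_b}$, and suppose that
$$F(w)=F'(w_0\otimes\cdots\otimes\Y(w_a,x)w_b\otimes\cdots)$$
as formal series in $x$. Here $F'$ is attached to the points $z_i$,
$i\ne a$, and $\cO$ acts by setting $z_a=z_b+x$ and expanding in $x$. If
$F'$ satisfies the Ward identities, so does $F$. The converse holds if $\Y$
is surjective.
\end{lemma}
\pf
Write $f=(t-z_b-x)^{m_a}g=\sum_{k\ge0}x^kf_k$. Each $f_k$ is a multiple of a
product of powers of the $t-z_i$, $i\ne a$, and
$u[f]_i=\sum_kx^ku[f_k]_i$ for $i\ne a,b$. Expand $g(z_b+y)=\sum_mg_my^m$,
multiply (\ref{jacobi}) with $l=m_a$ by $g_m$, and sum over $m$. Each power
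of $x$ receives finitely many contributions, and we obtain
$$\sum_kx^ku[f_k]_b\Y(w_a,x)w_b
=\Y(u[f]_aw_a,x)w_b+(-1)^{|u||w_a|}\Y(w_a,x)u[f]_bw_b .$$
So the identity (\ref{ward}) for $F$ and $f$ is the sum over $k$ of $x^k$
times the identity for $F'$ and $f_k$. For the converse take $m_a=0$.
\epfv

The next lemma will produce the intermediate modules.

\begin{lemma}\label{module}
Let $W_1,W_2$ be modules, and let $M$ be a $\Z_2$-graded space with
operators $u_m$ of parity $|u|$ depending linearly on $u\in V$. Let
$\Y:W_1\otimes W_2\to M\{x\}[\log x]$ be an even linear map such that the
exponents of each $\Y(w_1,x)w_2$ lie in finitely many sets $s+\N$. If $\Y$
satisfies (\ref{jacobi}) and its coefficients span $M$, then $M$ is a weak
$V$-module.
\end{lemma}
\pf
Take $l=0$ in (\ref{jacobi}). For $u=\mathbf 1$ we get the vacuum property.
For any $u$, a given power of $x$ is absent from the right-hand side when
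$m$ is large, which is the truncation condition.

Next take $l\ge0$ so large that $u_kw_1=0$ for $k\ge l$. Then (\ref{jacobi})
says
\begin{equation}\label{local}
(y-x)^lY(u,y)\Y(w_1,x)=(-1)^{|u||w_1|}(y-x)^l\Y(w_1,x)Y(u,y).
\end{equation}
The Jacobi identity on $M$ is the vanishing, for $u,v\in V$ and $j\in\Z$, of
\begin{multline*}
J=(y_1-y_2)^jY(u,y_1)Y(v,y_2)-(-1)^{|u||v|}(-y_2+y_1)^jY(v,y_2)Y(u,y_1)\\
-\sum_{i\ge0}\frac1{i!}\,\partial_{y_2}^i\bigl(y_1^{-1}\delta(y_2/y_1)\bigr)
Y(u_{j+i}v,y_2).
\end{multline*}
Only finitely many elements of $V$ occur in $J$. Choose $l$ so that
(\ref{local}) holds for all of them, and put $p=(y_1-x)^l(y_2-x)^l$. Since
$W_2$ is a module,
$$p\,J\,\Y(w_1,x)w_2=\pm\,p\,\Y(w_1,x)Jw_2=0 .$$
If $J\Y(w_1,x)w_2$ were nonzero, multiplication by $p$ would multiply a
lowest term in $x$ by $(y_1y_2)^l$, and the product would be nonzero. Hence
$J$ kills all coefficients of $\Y$, and $J=0$ on $M$.
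\epfv

\section{Modules for the minimal $N=1$ superalgebras}

The Neveu--Schwarz algebra has a basis consisting of a central element and
elements $X_j$, $j\in\frac12\Z$, where $X_j=L_j$ for $j\in\Z$ and $X_j=G_j$
otherwise. Let $M(c,h)$ be its Verma module and $L(c,h)$ the irreducible
quotient. For integers $p,q>1$ with $p-q$ even and $(p-q)/2$ prime to $q$,
put
$$c_{p,q}=\frac32-\frac{3(p-q)^2}{pq},\qquad
h^{m,n}_{p,q}=\frac{(np-mq)^2-(p-q)^2}{8pq},$$
where $0<m<p$, $0<n<q$ and $m-n$ is even. By the Kac determinant formula
(see \cite{KW}), each $M(c_{p,q},h_{p,q}^{m,n})$ is reducible. The following
theorem is due to Adamovi\'c \cite{Ad}. The form given here, which allows
$L(0)$ to have Jordan blocks a priori, is proved in \cite{BMRW}.

\begin{thm}\label{minimal}
Zhu's algebra of $L(c_{p,q},0)$ is finite-dimensional. Every finitely
generated lower-truncated generalized $L(c_{p,q},0)$-module with
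finite-dimensional generalized weight spaces is a direct sum of modules
$L(c_{p,q},h^{m,n}_{p,q})$ of either parity.
\end{thm}

From now on $V$ belongs to the class
$\mathcal C_{p_1,q_1;\dots;p_r,q_r}$ of \cite{HM}. This means that $V$ is an
$N=1$ superconformal vertex operator superalgebra with a subalgebra
$$A=A_1\otimes\cdots\otimes A_r,\qquad A_\nu=L(c_{p_\nu,q_\nu},0),$$
which, as in \cite{FHL}, has the same Virasoro element as $V$. We do not
assume that $V$ is rational. Let $S$ be the set of the Virasoro and
Neveu--Schwarz elements of the $A_\nu$. Their weights are $2$ and $3/2$.

\begin{lemma}\label{semisimple}
Every lower-truncated generalized $A$-module $M$ is a direct sum of tensor
products of irreducible $A_\nu$-modules. In particular $L(0)$ is semisimple
on $M$, its eigenvalues are rational numbers with a denominator and a lower
bound depending only on $A$, and every $V$-module has finite length over $A$.
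\end{lemma}
\pf
The vectors on which the operator $L_\nu(0)$ of $A_\nu$ acts finitely form
an $A$-submodule, and the quotient contains no nonzero vector of this kind.
But Zhu's algebra of $A_\nu$ acts on any lowest weight space of the
quotient, and is finite-dimensional. So the quotient is zero. By the
Poincar\'e--Birkhoff--Witt theorem and lower truncation, Theorem
\ref{minimal} now applies to the $A_\nu$-module generated by any generalized
eigenvector of $L_\nu(0)$. Thus $M$ is semisimple over each $A_\nu$. Write
$M=\bigoplus_LL\otimes M_L$, with $L$ running over the irreducible
$A_1$-modules, and repeat with $A_2,\dots,A_r$ on the multiplicity spaces
$M_L$. The remaining assertions hold because there are only finitely many
such tensor products.
\epfv

\begin{lemma}\label{cofinite}
Let $W$ be a $V$-module. Every homogeneous vector of large enough weight in
$W$ is a sum of vectors $u_{-k}v$ with $u\in S$, $k\ge1$. Every homogeneous
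vector of large enough weight in $W'$ is a sum of vectors $u_m^*v$ with
$u\in S$, $m\ge2\wt u-1$.
\end{lemma}
\pf
By Lemma \ref{semisimple} it suffices to treat one tensor factor
$L=L(c,h)$. The modes $u_{-k}$ span the subalgebra
$\fk=\bigoplus_{j\ge3/2}\C X_{-j}$. The $u_m^*$ are the $X_j^*$ with
$j\ge3/2$, and $L'\cong L$ when $X_{-j}$ acts as $X_j^*$. So both claims say
that $\dim L/\fk L<\infty$.

Let $v$ generate $M(c,h)$ and put $\theta=G_{-1/2}$, so that
$\theta^2=L_{-1}$. The $\theta^iv$ are a basis of $M(c,h)$ over $U(\fk)$.
Take a singular vector $\chi=\sum_{i\le k}P_i\theta^iv$ of positive level,
with $P_i\in U(\fk)$ and $P_k\ne0$. Then $P_k$ is a scalar. This fact is due
to Astashkevich \cite{As}, and can be seen as follows. Suppose that
$X_{-j}$ occurs in the leading Poincar\'e--Birkhoff--Witt symbol $\bar P$ of
$P_k$. When $X_{j-1}$ is commuted to the right in $X_{j-1}\chi$, the vector
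$\theta^{k+2}v$ arises only as $L_{-1}\theta^kv$. Since $[X_{j-1},X_{-j}]$ is
a nonzero multiple of $L_{-1}$, the coefficient of $\theta^{k+2}v$ has as
leading symbol a nonzero multiple of $\partial\bar P/\partial X_{-j}$. This
contradicts $X_{j-1}\chi=0$.

By homogeneity the other $P_i$ have no constant term, so
$\theta^kv\in\fk L$ in $L$. As $[\theta,\fk]\subset\fk$, also
$\theta^iv\in\fk L$ for $i\ge k$. Hence $\dim L/\fk L\le k$.
\epfv

\section{Correlation functions and a first-order differential equation}

Fix $V$-modules $W_0,\dots,W_n$ and indices $1\le a<b\le n$, and put
$x=z_a-z_b$. Let $R\subset\cO$ be the subalgebra generated by the $z_i$ and
the $(z_i-z_j)^{-1}$ with $\{i,j\}\ne\{a,b\}$. By a {\it tensor} we mean a
product $w=w_0\otimes\cdots\otimes w_n$ of homogeneous vectors. We put
$$\rho(w)=\wt w_a+\wt w_b,\qquad \hat F(w)=x^{\lceil\rho(w)\rceil}F(w).$$

\begin{prop}\label{reduction}
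There are a finite set $E$ of tensors and, for each tensor $w$, elements
$c_{w,e}\in R$ such that every solution $F$ of the Ward identities satisfies
\begin{equation}\label{red}
\hat F(w)=\sum_{e\in E}c_{w,e}\hat F(e).
\end{equation}
\end{prop}
\pf
The tensors of total weight $\sum_{i=0}^n\wt w_i$ below a given bound span a
finite-dimensional space. By induction it therefore suffices to write
$F(w)$, for $w$ of large total weight, as a sum of terms $c\,x^lF(w')$,
where $w'$ has smaller total weight and
\begin{equation}\label{order}
c\in R,\qquad l\in\Z,\qquad l\ge\rho(w')-\rho(w).
\end{equation}
Some factor $w_i$ has large weight. By Lemma \ref{cofinite} we may assume
that it has the form shown below, with $u\in S$, $d=\wt u$, $k\ge1$ and
$m\ge2d-1$:
$$\begin{array}{c|c|c}
i&w_i&f\\ \hline
a\text{ or }b&u_{-k}v&(t-z_i)^{-k}\\
\text{not }0,a,b&u_{-k}v&(t-z_b)(t-z_i)^{-k}\\
0&u_m^*v&(t-z_b)^m
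\end{array}$$
Apply (\ref{ward}), with this $f$, to the tensor in which $v$ replaces $w_i$.

The operator $u[f]_i$ is a unit of $R$ times the mode in the table, which
raises weights by at least $d$, plus modes which raise them less. At the
other finite points only modes $u_p$ with $p\ge0$ occur, and these raise
weights by at most $d-1$. If $i\ne0$, then $u[f]_0$ involves only $u_p^*$
with $p\le0$, and these lower weights. So (\ref{ward}) expresses $F(w)$
through tensors $w'$ of smaller total weight.

It remains to check (\ref{order}). In the first row, the mode $u_p$ at the
other one of the points $z_a,z_b$ has a coefficient in $\C x^{-k-p}$, and
$\rho(w')-\rho(w)=-k-p$. All other terms have coefficients in $R$ and
$\rho(w')\le\rho(w)$. In the second and third rows all coefficients lie in
$R$. Since $d\le2$, the only mode which increases $\rho$ is $u_0$ at $z_a$
or $z_b$, and it does so by at most $1$. Its coefficient is $f(z_a)\in xR$
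or $f(z_b)=0$.
\epfv

Suppose that also $\partial_xF(w)=F(L(-1)_aw)$, where $\partial_x$ is taken
with the $z_i$, $i\ne a$, fixed. Then
$x\,\partial_x\hat F(e)=\lceil\rho(e)\rceil\hat F(e)+\hat F(L(-1)_ae)$. By
(\ref{red}), the vector $\bF=(\hat F(e))_{e\in E}$ satisfies
\begin{equation}\label{ode}
x\,\partial_x\bF=B\,\bF
\end{equation}
for a matrix $B$ with entries in $R$.

\begin{cor}\label{finite}
\begin{enumerate}
\item A block continues analytically, as a block, along every path on which
the points stay distinct.
\item Let $W_1,W_2$ be $A$-modules. If a lower-truncated generalized
$A$-module $M$ is the target of a surjective intertwining operator for $A$
of type $\binom M{W_1W_2}$, then its length is finite and bounded in terms
of $W_1$ and $W_2$.
\end{enumerate}
\end{cor}
\pf
1. By (\ref{red}), $\partial_{z_i}\bF=B_i\bF$ for matrices $B_i$ over $\cO$.
Solving these linear equations in one variable at a time continues $\bF$,
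and (\ref{red}) continues every $F(w)$. All identities persist under
continuation.

2. Proposition \ref{reduction} with $V=A$ and $n=2$, and Lemma \ref{two},
show that for each irreducible $A$-module $L$ the intertwining operators of
type $\binom L{W_1W_2}$ form a finite-dimensional space. Decompose $M$ by
Lemma \ref{semisimple}. By surjectivity, the projections to the summands
isomorphic to $L$ give linearly independent elements of this space.
\epfv

A {\it composite} is obtained by bracketing $w_1,\dots,w_n$ in some way,
applying an intertwining operator at each of the $n-1$ brackets, and pairing
with $w_0$. An operator whose first and second arguments end in $w_i$ and
$w_j$ is given the variable $x_i=z_i-z_j$. For any $i<j$ we then have
$$z_i-z_j=x_k+\sum_l\pm x_l,$$
where $x_k$ belongs to the operator at which $w_i$ and $w_j$ meet, and the
$x_l$ belong to certain operators inside its arguments. Let $D$ be the
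domain on which $|x_k|>\sum_l|x_l|$ for all $i<j$. For a product, $D$ is
$|z_1|>\cdots>|z_{n-1}|>0$. For an iterate of two operators it is
$|z_2|>|z_1-z_2|>0$.

\begin{thm}\label{converge}
Every composite $F$ converges absolutely on $D$, and each branch of its sum
is a block.
\end{thm}
\pf
Fix a point of $D$ and put $r_i=|x_i|$. Let $\kappa$ be a common denominator
of all weights, and let $\cB$ be the Banach algebra of Laurent series
$\sum c_\alpha x^\alpha$ in the $x_i^{1/\kappa}$ with finite norm
$\sum|c_\alpha|r^\alpha$. Each $z_i-z_j$ is inverted in $\cB$ by a geometric
series, so $\cO$ acts on $\cB$. We show by induction on $n$ that $F$ takes
values in $\cB$ and satisfies the Ward identities. This is clear for $n=2$.

Let $\Y(w_a,x)w_b$ be an innermost operator, $F'$ the composite of the
others, and $\cB'$ its Banach algebra. By induction, $F(w)$ is a
lower-truncated series in $x$ with coefficients in $\cB'$. By Lemma
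\ref{insert}, $F$ satisfies the Ward identities, and hence (\ref{ode}).
Elements of $R$ lie in $\cB$ and involve only nonnegative powers of $x$.
So we can write $\bF=\sum_m\bF_mx^m$ and $B=\sum_{k\ge0}B_kx^k$, with
$\sum_k\|B_k\|r_a^k\le C$ for some $C>0$. Equation (\ref{ode}) reads
$m\bF_m=\sum_kB_k\bF_{m-k}$. Therefore the finite sums
$\sigma(p)=\sum_{m\le p}\|\bF_m\|r_a^m$ satisfy, for $p\ge2C$,
$$2C\bigl(\sigma(p)-\sigma(2C)\bigr)
\le\sum_{m\le p}|m|\,\|\bF_m\|\,r_a^m\le C\sigma(p).$$
Thus $\sigma(p)\le2\sigma(2C)$ for all $p$. So $\bF$ has entries in $\cB$,
and by (\ref{red}) every $F(w)$ lies in $\cB$.

A Laurent series which converges absolutely on an open set converges
locally uniformly there. The identities $\partial_{z_i}F(w)=F(L(-1)_iw)$
hold term by term, by the $L(-1)$-derivative property and the formula
$[L(-1),\Y(v,x)]=\Y(L(-1)v,x)$.
\epfv

We now prove a converse for $n=3$.

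\begin{thm}\label{factor}
Let $\{a,b,c\}=\{1,2,3\}$ with $a<b$, and let $F$ be a block defined near a
point at which $0<|z_a-z_b|<|z_c-z_b|$. For any choice of logarithms at this
point, there are a $V$-module $M$, an intertwining operator $\Y$ of type
$\binom M{W_aW_b}$ and an intertwining operator $\Y'$ such that, near the
point,
$$F(w)=\begin{cases}
\langle w_0,\Y'(\Y(w_1,z_1-z_2)w_2,z_2)w_3\rangle,&(a,b)=(1,2),\\
\langle w_0,\Y'(w_1,z_1)\Y(w_2,z_2)w_3\rangle,&(a,b)=(2,3),\\
(-1)^{|w_1||w_2|}\langle w_0,\Y'(w_2,z_2)\Y(w_1,z_1)w_3\rangle,&(a,b)=(1,3).
\end{cases}$$
\end{thm}
\pf
Put the factors in the order $a,b,c$, using the sign rule. Keep $z_b$ and
$z_c$ fixed and let $x=z_a-z_b$ vary. The elements of $R$ become holomorphic
functions on the disc $|x|<|z_c-z_b|$. By the classical theorem on
singularities of the first kind \cite[Chapter 4]{CL}, every solution of
(\ref{ode}) is a finite sum of terms $x^s(\log x)^kg(x)$ with $g$
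holomorphic on this disc. Such expansions in powers of $x$ and $\log x$ are
unique. By (\ref{red}) there are an integer $K$ and a finite set
$\Lambda\subset\C$, {\it both independent of $w$}, such that
\begin{equation}\label{expansion}
F(w)=\sum_{s\in\Lambda+\N-\lceil\rho(w)\rceil}\ \sum_{k=0}^K
F_{s,k}(w)\,x^s(\log x)^k .
\end{equation}
The range of summation does not involve $w_0$ or $w_c$. So, with
$U=(W_0'\otimes W_c)^*$, the formula
$$\Y(w_a,x)w_b=F(\,\cdot\otimes w_a\otimes w_b\otimes\cdot\,)
=\sum_{s,k}\lambda_{s,k}\,x^s(\log x)^k$$
defines a lower-truncated series with coefficients $\lambda_{s,k}\in U$. Let
$M\subset U$ be the span of these coefficients, for all $w_a$ and $w_b$.

For $\lambda\in U$ and $g=(t-z_b)^m$ define
$$(u_m\lambda)(w_0\otimes w_c)=\lambda(u[g]_0w_0\otimes w_c)
-(-1)^{|u||\lambda|}\lambda(w_0\otimes u[g]_cw_c).$$
Then the Ward identity for
$$f=(t-z_a)^l(t-z_b)^m=\sum_{k\ge0}\binom lk(-x)^k(t-z_b)^{l+m-k}$$
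is exactly (\ref{jacobi}) for $\Y$: the terms at $\infty$ and $z_c$ form the
left-hand side, and those at $z_a$ and $z_b$ the right-hand side. Hence $M$
is stable under the $u_m$, and it is a weak $V$-module by Lemma
\ref{module}.

Since $\Y(L(-1)w_a,x)=\partial_x\Y(w_a,x)$, formula (\ref{L0}) gives
\begin{equation}\label{jordan}
(L(0)-s-\wt w_a-\wt w_b)\lambda_{s,k}=(k+1)\lambda_{s,k+1}.
\end{equation}
So $\lambda_{s,k}$ is a generalized eigenvector of weight
$s+\wt w_a+\wt w_b$. By (\ref{expansion}) the real parts of these weights
are bounded below, and $M$ is a lower-truncated generalized module. By Lemma
\ref{semisimple}, $L(0)$ is semisimple on $M$. Thus the left-hand side of
(\ref{jordan}) vanishes and no logarithms occur. Now $\Y$ is a surjective
intertwining operator, and $M$ is a $V$-module by Corollary \ref{finite}.

By the converse part of Lemma \ref{insert}, the evaluation map
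$w_0\otimes\lambda\otimes w_c\mapsto\lambda(w_0\otimes w_c)$ satisfies the
Ward identities at $(z_b,z_c)$. One of these two points is $0$, so by Lemma
\ref{two} this map is the value of an intertwining operator $\Y'$. The
composite of $\Y'$ and $\Y$ is a block by Theorem \ref{converge}. It agrees
with $F$ at the given point, and therefore near it.
\epfv

\section{Tensor categories and intertwining operator superalgebras}

Throughout this section $V$ is any superalgebra in the class
$\mathcal C_{p_1,q_1;\dots;p_r,q_r}$, and intertwining operators are among
arbitrary $V$-modules.

\begin{thm}[associativity and commutativity]\label{main}
\begin{enumerate}
\item Products of $k$ intertwining operators converge absolutely for
$|z_1|>\cdots>|z_k|>0$, and iterates of two converge absolutely for
$|z_2|>|z_1-z_2|>0$.
\item For $\Y_1,\Y_2$ of types $\binom{W_0}{W_1W_4}$, $\binom{W_4}{W_2W_3}$
there are a module $W_5$ and $\Y_3,\Y_4$ of types $\binom{W_5}{W_1W_2}$,
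$\binom{W_0}{W_5W_3}$ such that
\begin{equation}\label{assoc}
\langle w_0,\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle
=\langle w_0,\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\end{equation}
for $|z_1|>|z_2|>|z_1-z_2|>0$. The logarithms may be chosen arbitrarily at
one point of this region, and are continued from there. Conversely, for any
$W_5,\Y_3,\Y_4$ there are $W_4,\Y_1,\Y_2$ satisfying (\ref{assoc}).
\item The left-hand side of (\ref{assoc}) continues analytically to
$|z_2|>|z_1|>0$, where it equals
$(-1)^{|w_1||w_2|}\langle w_0,\Y_5(w_2,z_2)\Y_6(w_1,z_1)w_3\rangle$ for
intertwining operators $\Y_5,\Y_6$ independent of the $w_i$.
\end{enumerate}
\end{thm}
\pf
Theorem \ref{converge} gives part 1 and shows that products and iterates are
blocks. For part 2, apply Theorem \ref{factor} to a product with
$(a,b)=(1,2)$, and to an iterate with $(a,b)=(2,3)$. For part 3, continue
the product by Corollary \ref{finite} and take $(a,b)=(1,3)$.
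\epfv

\begin{thm}[convergence and extension property]\label{extension}
There is an integer $N$, depending only on $A$, with the following property.
For homogeneous $w_i$, the product in (\ref{assoc}) extends to
$|z_2|>|z_1-z_2|>0$ as a finite sum
$$\sum_iz_2^{r_i}(z_1-z_2)^{s_i}f_i\Bigl(\frac{z_1-z_2}{z_2}\Bigr),$$
where $r_i,s_i\in\mathbb Q$, the $f_i$ are holomorphic on the unit disc, and
$\wt w_1+\wt w_2+s_i>N$. Likewise an iterate extends to $|z_1|>|z_2|>0$ as
$\sum_iz_1^{r_i}z_2^{s_i}f_i(z_2/z_1)$, with $\wt w_2+\wt w_3+s_i>N$.
\end{thm}
\pf
The right-hand side of (\ref{assoc}) is a convergent series
$$\sum_hc_h\,z_2^{\wt w_0-h-\wt w_3}(z_1-z_2)^{h-\wt w_1-\wt w_2}$$
over the weights $h$ of $W_5$. Group the terms by the class of $h$ modulo
$\Z$, and take $N$ below all weights of $A$-modules (Lemma
\ref{semisimple}). For iterates, use the left-hand side in the same way.
\epfv

The operators with odd variables used in \cite{HM} are
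$\Y(w,x)+\varphi\Y(G(-1/2)w,x)$, so these results apply to them coefficient
by coefficient.

\begin{thm}\label{category}
The category of $V$-modules has $P(z)$-tensor products for all $z\ne0$, with
their parallel transport, associativity, commutativity and unit
isomorphisms. With $\boxtimes_{P(1)}$ it is a braided tensor category.
\end{thm}
\pf
{\it Tensor products.} By Corollary \ref{finite} there is a surjective
intertwining operator $\Y_\boxtimes$ on $W_1\otimes W_2$ whose target
$W_1\boxtimes W_2$ has maximal length over $A$. Let $\Y$ have type
$\binom M{W_1W_2}$. The coefficients of $\Y_\boxtimes\oplus\Y$ span a
submodule of $(W_1\boxtimes W_2)\oplus M$. It projects onto
$W_1\boxtimes W_2$, and does so isomorphically by maximality. So it is the
graph of the unique module map $\phi$ with $\Y=\phi\Y_\boxtimes$. By Lemma
\ref{two}, $W_1\boxtimes W_2$ with $\Y_\boxtimes(\cdot,z)$ is a $P(z)$-tensor
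product. Parallel transport along a path is the map $\phi$ induced by the
resulting change of $\log z$.

{\it Associativity.} For an iterated tensor product $T$, let $F_T$ be the
corresponding composite of the operators $\Y_\boxtimes$. Its coefficients
span $T$, and a block is determined by its values at a point. Hence
\begin{equation}\label{unique}
\text{a module map $\phi$ on $T$ is determined by $\phi F_T$ at one point.}
\end{equation}
Let $T$ be $W_1\boxtimes(W_2\boxtimes W_3)$ or
$(W_1\boxtimes W_2)\boxtimes W_3$, and fix a point with
$|z_1|>|z_2|>|z_1-z_2|>0$. The map $\phi\mapsto\phi F_T$ from
$\Hom_V(T,W_0)$ to the germs of blocks at this point is injective by
(\ref{unique}). It is surjective by Theorem \ref{factor} and the universal
property. So the two modules represent the same functor of $W_0$, and there
is a unique natural isomorphism $\alpha$ between them with
\begin{equation}\label{alpha}
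\alpha F_{1(23)}=F_{(12)3}.
\end{equation}
For the tensor category we use the $\alpha$ defined with real logarithms on
the connected set $z_1>z_2>z_1-z_2>0$.

{\it Pentagon.} The point $(z_1,z_2,z_3)=(7,6,4)$ lies in the domain $D$ of
each of the five bracketings of four modules. There each $F_T$ is an
absolutely convergent double series, indexed by the weights of two
intermediate modules. An edge $T\to T'$ of the pentagon leaves one of these
weights unchanged. Fix it, and apply (\ref{alpha}) at the appropriate one of
the points $(7,6)$, $(6,4)$, $(7,4)$, $(3,2)$. Summing over the fixed weight
shows that the edge carries $F_T$ to $F_{T'}$. By (\ref{unique}) the
pentagon commutes.

{\it Braiding and unit.} By skew-symmetry \cite{FHL} there is a natural
isomorphism $\beta:W_1\boxtimes W_2\to W_2\boxtimes W_1$ with
$$\beta\,\Y_\boxtimes(w_1,x)w_2
=(-1)^{|w_1||w_2|}e^{xL(-1)}\Y_\boxtimes(w_2,e^{\pi i}x)w_1 .$$
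An intertwining operator $\Y$ of type $\binom M{VW}$ is the vertex operator
map of $W$ followed by the module map $\Y(\mathbf 1,x)$. Hence
$V\boxtimes W\cong W$ by $\Y_\boxtimes(\mathbf 1,x)w\mapsto w$, and, using
$\beta$, $W\boxtimes V\cong W$ by
$\Y_\boxtimes(w,x)\mathbf 1\mapsto e^{xL(-1)}w$. Recall that for $|y|<|x|$,
\begin{equation}\label{taylor}
\Y(e^{yL(-1)}w,x)=\Y(w,x+y)=e^{yL(-1)}\Y(w,x)e^{-yL(-1)}.
\end{equation}
So both sides of the triangle axiom send
$\Y_\boxtimes(w_1,z_1)\Y_\boxtimes(\mathbf 1,z_2)w_3$ to
$\Y_\boxtimes(w_1,z_1)w_3$. The components of the former vectors span
$W_1\boxtimes(V\boxtimes W_3)$, and the axiom follows.

{\it Hexagons.} Let all three points vary. For an ordering and bracketing
$T$ of $W_1,W_2,W_3$ which ends in $W_k$, put $\tilde F_T=e^{z_kL(-1)}F_T$,
with the sign of the reordering. By Corollary \ref{finite} it is holomorphic
near the contractible set of real points which decrease in the order given
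by $T$. An isomorphism $\alpha:T\to T'$ carries $\tilde F_T$ to
$\tilde F_{T'}$. An isomorphism $\beta:T\to T'$, applied at either bracket,
carries $\tilde F_T$ to the continuation of $\tilde F_{T'}$ along the
counterclockwise half-turn which exchanges the two arguments of that
bracket. For the outer bracket this is the definition of $\beta$. For the
inner one it follows from (\ref{taylor}) when the inner variable is small.
The two sides of a hexagon thus give continuations along two paths, on which
one point passes the other two on the same side, either at once or in turn.
These paths are homotopic, so the hexagon commutes by (\ref{unique}).
\epfv

\begin{thm}\label{iosa}
If $V$ is rational, the direct sum of representatives of the irreducible
$V$-modules, with all the intertwining operators among them, is an $N=1$
superconformal intertwining operator superalgebra. This applies in
particular to $V=L(c_{p,q},0)$.
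\end{thm}
\pf
The axioms are those of \cite[Definition 3.1]{H3}, with signs. Those which
concern one operator at a time, including skew-symmetry, are standard
properties of intertwining operators among irreducible modules \cite{FHL}.
The convergence and associativity axioms are Theorem \ref{main}, once $W_5$
is decomposed into irreducible modules. The fusion rules define a
commutative associative algebra with identity by Theorem \ref{category}. The
Neveu--Schwarz element is that of $V$. Finally, $L(c_{p,q},0)$ is rational
by Lemma \ref{semisimple} and the finiteness of its fusion rules, shown in
the proof of Corollary \ref{finite}.
\epfv

The operadic formulation of \cite{HL1} also attaches a tensor product to
every sphere with three punctures and arbitrary local coordinates. To pass
to it we quote \cite[Theorem 3.2]{H2} (Theorem 1.11 of the arXiv version),
in the form in which \cite{HM} applies it to superalgebras. Suppose that
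(i) the $P(z)$-tensor products exist, (ii) all products of intertwining
operators converge absolutely, (iii) the convergence and extension property
holds, and (iv) finitely generated lower-truncated generalized modules are
modules. Then the $P(z)$-tensor products extend to a vertex tensor category.

\begin{thm}\label{operad}
The $V$-modules form a vertex tensor category whose central charge is that
of $V$, and in which the bifunctor attached to $P(z)$ is $\boxtimes_{P(z)}$.
\end{thm}
\pf
Conditions (i)--(iii) are contained in Theorems \ref{category}, \ref{main}
and \ref{extension}. Let $M$ be a finitely generated lower-truncated
generalized $V$-module. By Lemma \ref{semisimple} its generators lie in an
$A$-submodule $W$ of finite length. The vectors $u_mw$ with $u\in V$,
$w\in W$ span $M$ \cite[Proposition 4.5.6]{LL}. So the vertex operator map
of $M$ restricts to a surjective intertwining operator for $A$ of type
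$\binom M{VW}$, and (iv) follows from Corollary \ref{finite}.
\epfv

\end{document}
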